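\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{mainagain}{Theorem~\ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A Short Proof of Terminal Dimension Reduction for Time Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A terminal embedding for polygonal curves maps $n$ input curves of complexity $m$ to a low-dimensional space, in which their Fr\'echet distances to any query curve of complexity $\ell$ can be reproduced up to a factor $1\pm\eps$. Munteanu, Russo, Saulpic and Schwiegelshohn recently showed that $O(\ell\eps^{-4}\log(nm))$ dimensions suffice. Their key lemma controls the relative error at every point of every query line. We give a one-page proof of their theorem that needs no such lemma. The largest distance $\Delta$ from a query vertex to the input is a lower bound on all Fr\'echet distances in question, so an additive error $\eps\Delta$ is affordable. An additive bound passes from vertices to edges by convexity. What remains is a greedy choice of subspace and the Pythagorean theorem. Combined with a minimax argument, the same observation also lowers the target dimension to $O(\ell\eps^{-2}\log(nm))$.

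\medskip\noindent
\textbf{Keywords:} terminal embeddings, polygonal curves, Fr\'echet distance, random projections
\end{abstract}

\section{Introduction}

A time series that records many quantities at once is naturally a polygonal curve in a space of high dimension. The Fr\'echet distance compares two such curves without assuming that they were sampled at the same moments, which makes it a common basis for clustering \cite{DKS16}. Since the cost of clustering grows with the dimension, one would like to reduce the dimension first.

For distances among the input curves, this is well understood. A Johnson--Lindenstrauss (JL) map \cite{JL84} preserves them with mixed additive and relative error \cite{MMR19}, and in fact with purely relative error \cite{PR25,ELM26}. Cluster centers, however, are usually not input curves, and they may run through the kernel of the map. For point sets, the remedy is a \emph{terminal embedding} \cite{EFN17,MMMR18,NN19}, which preserves the distance from each input point to every point of the space.

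Munteanu, Russo, Saulpic and Schwiegelshohn \cite{MRSS26} constructed the first terminal embeddings that map query curves to polygonal curves of the same complexity. Their embedding is easy to describe, but its analysis is delicate. A query line can pass very close to the input in one place and far from it in another, and the analysis keeps the error relative at all of these scales. This suggests a question:
\begin{center}
\emph{Is it enough to analyze the vertices of the query, at a single scale?}
\end{center}
We show that it is.

\subsection{Goals and Problem Setting}

A polygonal curve of complexity $m$ is a map $[0,1]\to\R^d$ that traverses $m$ consecutive segments, its \emph{edges}, between $m+1$ \emph{vertices}. A \emph{matching} of curves $\sigma,\tau$ is a pair of continuous non-decreasing surjections $\alpha,\beta\colon[0,1]\to[0,1]$. Its \emph{width} is $\max_x\|\sigma(\alpha(x))-\tau(\beta(x))\|$. The Fr\'echet distance $d_F(\sigma,\tau)$ is the infimum of the widths of all matchings.

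Throughout, $P$ is a set of $n$ polygonal curves in $\R^d$ of complexity at most $m$, and a \emph{query} is any polygonal curve in $\R^d$ of complexity at most $\ell$.

\begin{definition}\label{def:te}
A linear map $f\colon\R^d\to\R^t$ is an \emph{$(\eps,m,\ell)$-preserving terminal embedding} for $P$ if every query $\tau$ has an image $g(\tau)$, a polygonal curve in $\R^t$ of complexity at most $\ell$, such that
\[
d_F(f(\sigma),g(\tau))=(1\pm\eps)\,d_F(\sigma,\tau)\qquad\text{for all }\sigma\in P.
\]
\end{definition}

This is the guarantee established in Section~3 of \cite{MRSS26}. There as here, $f$ is fixed in advance, while the map applied to a query depends on that query. Definition~1.1 of \cite{MRSS26} is worded in terms of one map on all of $\R^d$, and Appendix~\ref{app:variants} covers that wording too.

\subsection{Our Results}

Our main contribution is a short proof of the following theorem.

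\begin{theorem}[{\cite[Theorem 1.2]{MRSS26}}]\label{thm:main}
Every $P$ has an $(\eps,m,\ell)$-preserving terminal embedding with $t\in O(\ell\eps^{-4}\log(nm))$.
\end{theorem}

The whole proof is in Section~\ref{sec:main}. Its only outside ingredient is that a Gaussian matrix preserves the norms in one fixed subspace. As in \cite{MRSS26}, the map $f$ is an oblivious random projection, and each query is mapped linearly. The proof in \cite{MRSS26} additionally preserves individual distances between the input and the query lines. Appendix~\ref{app:variants} recovers this property from our argument in one paragraph.

The same starting point, with a stronger probabilistic tool, gives a better bound.

\begin{theorem}\label{thm:better}
Every $P$ has an $(\eps,m,\ell)$-preserving terminal embedding with $t\in O(\ell\eps^{-2}\log(nm))$.
\end{theorem}

Theorem~\ref{thm:better} is proved in Section~\ref{sec:better} and is not needed for Theorem~\ref{thm:main}. Table~\ref{tab:compare} compares the arguments. We do not revisit the coreset results of \cite{MRSS26}.

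\begin{table}[ht]
\centering\small
\begin{tabular}{llll}
\toprule
\textsc{Proof} & \textsc{Objects analyzed} & \textsc{Probabilistic tool} & \textsc{Target dimension}\\
\midrule
\cite{MRSS26} & query lines, all scales & subspace embedding & $O(\ell\eps^{-4}\log(nm))$\\
Section~\ref{sec:main} & query vertices, one scale & subspace embedding & $O(\ell\eps^{-4}\log(nm))$\\
Section~\ref{sec:better} & query vertices, one scale & matrix deviation & $O(\ell\eps^{-2}\log(nm))$\\
\bottomrule
\end{tabular}
\caption{Proofs of terminal dimension reduction for the Fr\'echet distance.}
\label{tab:compare}
\end{table}

\subsection{Our Techniques}

\paragraph{Review of the Earlier Proof.}
In \cite{MRSS26}, the query is projected onto a subspace spanned by a few input edges. The projection is sketched by a Gaussian matrix, and the residual is stored in extra coordinates. We keep this form of embedding, and the union bound that goes with it.

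The difficulty lies in choosing the subspace. Lemma~3.2 of \cite{MRSS26} requires the residuals of an input point $a$ and a query point $b$ to have inner product $O(\eps)\|a-b\|^2$ in absolute value. Its proof anchors each query line at its nearest input point and splits the inner product into three terms. Each term is bounded through a greedy lemma, and the last one needs a specially chosen initial direction and a comparison of angles.

\paragraph{One Scale Suffices.}
Every matching must pair each query vertex with an input point. Its width is therefore at least $\Delta$, the largest distance from a query vertex to the input, and errors of size $\eps\Delta$ are harmless. Our error is governed by the norm of a linear function of $b$, so it suffices to bound it at the vertices. This is the new step. It removes the lines, their anchors and the three-term estimate.

\paragraph{Comparing Two Projections.}
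We enlarge a subspace until no further input edge moves the projection of a query vertex by more than $\eps\Delta$. Once the edge through $a$ is added, the Pythagorean theorem gives $\|a-b\|$ exactly, so the triangle inequality finishes the proof. This device is due to Sohler and Woodruff \cite[Section 3]{SW18}, who project the data and enlarge the subspace by queries. We use it with the two roles exchanged.

\section{Preliminaries}

We write $x=(1\pm\eps)y$ if $|x-y|\le\eps y$, and we assume $0<\eps<1$ and $N:=nm\ge2$. Norms are Euclidean unless marked otherwise, and $\Pi_U$ is the orthogonal projection onto a subspace $U$.

An \emph{edge space} is the linear span of the two endpoints of an input edge, where a one-point curve counts as a degenerate edge. There are at most $N$ edge spaces, each of dimension at most $2$. Their union $X$ contains all input curves. We put $\rho(b)=\min_{a\in X}\|a-b\|$.

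A \emph{Gaussian sketch} is a matrix $S\in\R^{r\times d}$ with independent $\mathcal N(0,1/r)$ entries.

\begin{fact}[{\cite{Sar06}, \cite[Theorem 2.3]{Woo14}}]\label{fact:ose}
There is an absolute constant $c$ such that the following holds for $0<\delta\le1/2$. If $V\subseteq\R^d$ is a fixed subspace and $r\ge c\,\eps^{-2}(\dim V+\log(1/\delta))$, then with probability at least $1-\delta$ a Gaussian sketch satisfies $\|Sx\|=(1\pm\eps)\|x\|$ for all $x\in V$.
\end{fact}

\section{Terminal Embeddings for Polygonal Curves}\label{sec:main}

\begin{mainagain}
Every $P$ has an $(\eps,m,\ell)$-preserving terminal embedding with $t\in O(\ell\eps^{-4}\log(nm))$.
\end{mainagain}

We need one lemma.

\begin{lemma}\label{lem:stable}
Let $b_1,\dots,b_k\in\R^d$ and $\Delta=\max_j\rho(b_j)$. There is a sum $U$ of at most $k+k\eps^{-2}$ edge spaces such that
\begin{equation}\label{eq:stable}
\|\Pi_{U+E}\,b_j-\Pi_U b_j\|\le\eps\Delta\qquad\text{for every edge space $E$ and every $j$.}
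\end{equation}
\end{lemma}

\begin{proof}
Start with the sum $U$ of $k$ edge spaces, one nearest to each $b_j$. Then $\Phi(U):=\sum_j\|b_j-\Pi_Ub_j\|^2\le k\Delta^2$. As long as some $E$ violates \eqref{eq:stable}, replace $U$ by $U+E$. By the Pythagorean theorem, this lowers $\Phi$ by $\sum_j\|\Pi_{U+E}\,b_j-\Pi_Ub_j\|^2>\eps^2\Delta^2$. Since $\Phi\ge0$, there are at most $k\eps^{-2}$ such steps, and none if $\Delta=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k=\ell+1$ and $s=\lceil k+k\eps^{-2}\rceil+1$. Fix $S\in\R^{r\times d}$ such that $\|Sx\|=(1\pm\eps)\|x\|$ whenever $x$ lies in a sum of at most $s$ edge spaces. We bound $r$ at the end.

Let $b_1,\dots,b_k$ be the vertices of a query $\tau$, with repetitions if there are fewer. Take $\Delta$ and $U$ from Lemma~\ref{lem:stable}. For $a\in\R^d$ and $b\in\operatorname{span}(b_1,\dots,b_k)$, define
\[
f(a)=(Sa,\;0),\qquad g(b)=(S\Pi_Ub,\;b-\Pi_Ub).
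\]
The vectors $b-\Pi_Ub$ form a space of dimension at most $k$, which we identify isometrically with a subspace of $\R^k$. So $f$ and $g$ are linear maps into $\R^{r+k}$, and neither increases the complexity of a curve.

\paragraph{Error Guarantee.}
Let $a$ lie in an edge space $E$, and let $b=\sum_j\lambda_jb_j$. Put $p=\Pi_Ub$ and $q=\Pi_{U+E}\,b$. Linearity and \eqref{eq:stable} give $\|p-q\|\le\eps\Delta\|\lambda\|_1$. Consider the three vectors
\[
\bigl(S(a-p),\;b-p\bigr),\qquad \bigl(a-p,\;b-p\bigr),\qquad \bigl(a-q,\;b-q\bigr).
\]
The first has norm $\|f(a)-g(b)\|$. This is $1\pm\eps$ times the norm of the second, because $a-p\in U+E$. The second is at distance $\sqrt2\,\|p-q\|$ from the third. The third has norm $\|a-b\|$, because $a-q$ lies in $U+E$ and $b-q$ is orthogonal to $U+E$. As $(1+\eps)\sqrt2<3$, we obtain
\begin{equation}\label{eq:error}
\bigl|\,\|f(a)-g(b)\|-\|a-b\|\,\bigr|\;\le\;\eps\|a-b\|+3\eps\Delta\|\lambda\|_1 .
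\end{equation}

Now take any matching of $\sigma\in P$ and $\tau$, and let $D$ be its width. It pairs each vertex of $\tau$ with a point of $X$, so
\begin{equation}\label{eq:scale}
\Delta\le D.
\end{equation}
Every point of $\tau$ is a convex combination of vertices, so \eqref{eq:error} applies to it with $\|\lambda\|_1=1$. Hence each matched distance changes by at most $4\eps D$, and the same matching has width $(1\pm4\eps)D$ on $f(\sigma)$ and $g(\tau)$. Taking the infimum over all matchings gives $d_F(f(\sigma),g(\tau))=(1\pm4\eps)\,d_F(\sigma,\tau)$. Run the argument with $\eps/4$ in place of $\eps$.

\paragraph{Target Dimension.}
There are at most $N^s$ sums of $s$ edge spaces, repetitions allowed, and each has dimension at most $2s$. Apply Fact~\ref{fact:ose} to each sum with failure probability $\delta N^{-s}$. A Gaussian sketch with $r\in O(\eps^{-2}(s\log N+\log(1/\delta)))$ rows then has the required property with probability at least $1-\delta$. For $\delta=1/2$, we get $t=r+k\in O(\ell\eps^{-4}\log(nm))$.
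\end{proof}

\paragraph{Running Time.}
Maintain the components orthogonal to $U$ of all input and query vertices. One test of \eqref{eq:stable} then takes $O(d)$ arithmetic operations, so $U$ is found with $O(nmd\,\ell^2\eps^{-2})$ operations. Computing the images of the query vertices takes another $O(\ell dt)$.

\section{A Smaller Target Dimension}\label{sec:better}

Inequality \eqref{eq:scale} also lets us adapt the minimax argument for point sets \cite{MMMR18,NN19} to curves. The additional idea is to take the minimax over matrices instead of vectors. Following \cite{CIR24}, we obtain the sketch from the matrix deviation inequality.

\begin{fact}[{\cite[Theorem 1.1]{LMPV17}}]\label{fact:dev}
For a Gaussian sketch $S$, a bounded set $K\subseteq\R^d$ and a standard Gaussian vector $\gamma\in\R^d$,
\[
\E\sup_{x\in K}\bigl|\|Sx\|-\|x\|\bigr|\le C\,r^{-1/2}\,\E\sup_{x\in K}|\ip{\gamma}{x}|,
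\]
where $C$ is an absolute constant.
\end{fact}

Let $k=\ell+1$. Let $V$ consist of the vectors of norm at most $1$ in $X+X+X$, and let $K$ be its convex hull. The set $V$ is a union of at most $N^3$ unit balls in subspaces of dimension at most $6$. So $\sup_{x\in K}|\ip{\gamma}{x}|$ is at most $\sqrt6$ times the largest absolute value among at most $6N^3$ standard normal variables, and its expectation is $O(\sqrt{\log N})$. By Fact~\ref{fact:dev}, we can fix $S$ with $r\in O(k\eps^{-2}\log N)$ rows such that
\begin{equation}\label{eq:hull}
\bigl|\|Sx\|-\|x\|\bigr|\le\eps/\sqrt k\qquad\text{for all }x\in K.
\end{equation}

\begin{lemma}\label{lem:contraction}
For every subspace $W\subseteq\R^d$ of dimension at most $k$, there is a linear map $G\colon W\to\R^r$ of operator norm at most $1$ such that
\[
|\ip vw-\ip{Sv}{Gw}|\le\eps\|v\|\|w\|\qquad\text{for all }v\in X+X+X\text{ and }w\in W.
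\]
\end{lemma}

\begin{proof}
By symmetry and scaling, it suffices to get $\ip vw-\ip{Sv}{Gw}\le\eps$ for $v\in V$ and $w$ in the unit ball of $W$. The left side is affine in $G$ and linear in the matrix $vw^T$. The admissible maps $G$ form a compact convex set, as do the convex combinations of the matrices $vw^T$. By von Neumann's minimax theorem, we may therefore fix a finitely supported distribution of pairs $(v,w)$ and seek a $G$ that satisfies the inequality in expectation.

Define $Y\colon W\to\R^d$ by $Yu=\E[\ip wu\,v]$. Let $(u_i)$ be an orthonormal basis of $W$ consisting of right singular vectors of $SY$. Put $y_i=Yu_i$ and $\mu_i=\E|\ip{w}{u_i}|$. Then $y_i\in\mu_iK$ because $V=-V$, and $\sum_i\mu_i\le\sqrt k$ by Cauchy--Schwarz.

Set $Gu_i=Sy_i/\|Sy_i\|$, or $Gu_i=0$ if $Sy_i=0$. The vectors $Sy_i$ are pairwise orthogonal, so $G$ has norm at most $1$. Expanding $w$ in the basis and using \eqref{eq:hull},
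\[
\E\bigl[\ip vw-\ip{Sv}{Gw}\bigr]=\sum_i\bigl(\ip{y_i}{u_i}-\|Sy_i\|\bigr)\le\sum_i\bigl(\|y_i\|-\|Sy_i\|\bigr)\le\frac{\eps}{\sqrt k}\sum_i\mu_i\le\eps.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:better}]
Let $f(a)=(Sa,0)\in\R^{r+k}$. Write the vertices of a query $\tau$ as $b_j=c_j+w_j$, where $c_j\in X$ and $\|w_j\|\le\Delta:=\max_i\rho(b_i)$. Take $G$ from Lemma~\ref{lem:contraction} for $W=\operatorname{span}(w_1,\dots,w_k)$. Identifying $W$ with a subspace of $\R^k$, the map $Jw=(Gw,(I-G^TG)^{1/2}w)$ is a linear isometry from $W$ into $\R^{r+k}$. Let $g(\tau)$ have the vertices $f(c_j)+Jw_j$, and parameterize it like $\tau$.

Take a matching of $\sigma\in P$ and $\tau$ of width $D$, and a matched pair $a,b$. Interpolating along the edge of $b$ gives $b=c+w$ with $c\in X+X$, $w\in W$ and $\|w\|\le\Delta$. The corresponding point of $g(\tau)$ is $b'=f(c)+Jw$. Put $v=a-c\in X+X+X$, so that $a-b=v-w$ and $f(a)-b'=(Sv,0)-Jw$. By \eqref{eq:scale}, $\|w\|\le D$ and $\|v\|\le2D$. Hence \eqref{eq:hull} and Lemma~\ref{lem:contraction} give
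\begin{align*}
\bigl|\|f(a)-b'\|^2-\|a-b\|^2\bigr|
&\le\bigl|\|Sv\|^2-\|v\|^2\bigr|+2\,|\ip vw-\ip{Sv}{Gw}|\\
&\le3\eps\|v\|^2+2\eps\|v\|\|w\|\le16\eps D^2 .
\end{align*}
So the squared width of every matching is preserved up to a factor $1\pm16\eps$. Take the infimum and rescale $\eps$.
\end{proof}

\appendix

\section{Further Related Work}

\paragraph{Terminal Embeddings.}
For $n$ points and distortion $1\pm\eps$, Mahabadi et al.\ \cite{MMMR18} reached dimension $O(\eps^{-4}\log n)$, and Narayanan and Nelson \cite{NN19} reached $O(\eps^{-2}\log n)$. The case $k=1$ of Lemma~\ref{lem:contraction} is essentially Lemma~3.6 of \cite{NN19}. Chiclana et al.\ \cite{CIR24} treat infinite terminal sets, and Brugiapaglia et al.\ \cite{BCHI24} study continuity. These constructions embed one query point at a time and need not map segments to segments.

\paragraph{Greedy Subspaces.}
Growing a subspace by input points until a query is well represented is an established technique. It appears in \cite{BLST23}, in \cite[Lemma E.6]{BCPSS24} and in \cite[Lemma 3.1]{MRSS26}. Lemma~\ref{lem:stable} is a variant, with the stopping rule of \cite{SW18}.

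\paragraph{Dimension Reduction for Curves.}
Ebbens et al.\ \cite{ELM26} used subspace embeddings to simplify the proof of \cite{PR25}. Their result concerns pairs of input curves and does not cover queries. We know of no earlier proof of Theorem~\ref{thm:main} other than the one in \cite{MRSS26}.

\section{Other Forms of the Guarantee}\label{app:variants}

The derivation of \eqref{eq:error} is valid for any $k$ and any points $b_1,\dots,b_k$, with target dimension $O(k\eps^{-4}\log N)$. Two other choices of these points give the remaining forms of the guarantee in \cite{MRSS26}.

\begin{corollary}[Query lines]
There is a linear map $f\colon\R^d\to\R^t$ with $t\in O(\ell\eps^{-4}\log(nm))$ such that any $\ell$ affine lines admit a linear map $g$, defined on their span, with $\|f(a)-g(b)\|=(1\pm\eps)\|a-b\|$ for all $a\in X$ and all $b$ on the lines.
\end{corollary}

\begin{proof}
We use Auerbach's classical choice of a basis of maximum determinant. For $\eta>0$, the function $\rho_\eta(b)=\rho(b)+\eta\|b\|$ is continuous and absolutely homogeneous. Let $L$ be the linear span of one of the lines, so $\dim L\le2$. The set $\{u\in L:\rho_\eta(u)\le1\}$ is compact and spans $L$. Choose from it a basis of $L$ whose determinant has maximum absolute value. For nonzero $b\in L$, the vector $b/\rho_\eta(b)$ belongs to the same set, so by Cramer's rule each coefficient of $b$ has absolute value at most $\rho_\eta(b)$. Apply \eqref{eq:error} to the union of these bases, with $k=2\ell$, $\Delta\le1$ and $\|\lambda\|_1\le2\rho_\eta(b)$. Since $\rho(b)\le\|a-b\|$, we get a linear map $g_\eta$ with
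\[
\bigl|\,\|f(a)-g_\eta(b)\|-\|a-b\|\,\bigr|\le7\eps\|a-b\|+6\eps\eta\|b\| .
\]
The maps $g_\eta$ have a common domain and operator norm at most $\|S\|+1$. Let $g$ be a limit point as $\eta\to0$, and rescale $\eps$.
\end{proof}

\begin{corollary}[One map for all queries]
There is a continuous map $F\colon\R^d\to\R^t$ with $t\in O(\eps^{-4}\log(nm))$ such that $d_F(F\circ\sigma,F\circ\tau)=(1\pm\eps)\,d_F(\sigma,\tau)$ for all $\sigma\in P$ and all curves $\tau$.
\end{corollary}

\begin{proof}
Assume $\eps\le1/9$. For $y\notin X$, inequality \eqref{eq:error} with $k=1$ and $b_1=y$ gives a point $z_y$ such that $\|f(a)-z_y\|=(1\pm4\eps)\|a-y\|$ for all $a\in X$. On the open neighborhood $B_y=\{b:\|b-y\|<\eps\rho(b)\}$ of $y$, it follows that $\|f(a)-z_y\|=(1\pm9\eps)\|a-b\|$. Let $(\phi_y)$ be a locally finite continuous partition of unity on $\R^d\setminus X$ subordinate to the sets $B_y$. Put $F(a)=(f(a),0)$ on $X$, and for $b\notin X$ put
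\[
z(b)=\sum_y\phi_y(b)\,z_y,\qquad F(b)=\Bigl(z(b),\ \bigl(\textstyle\sum_y\phi_y(b)\|z_y-z(b)\|^2\bigr)^{1/2}\Bigr).
\]
Then $\|F(a)-F(b)\|^2=\sum_y\phi_y(b)\|f(a)-z_y\|^2$, so $\|F(a)-F(b)\|=(1\pm9\eps)\|a-b\|$ for $a\in X$ and $b\notin X$. The same estimate holds for $b\in X$ by the choice of $S$. It implies continuity at the points of $X$, and elsewhere $F$ is continuous by construction. It also shows that the width of every matching is preserved up to a factor $1\pm9\eps$. Rescale $\eps$.
\end{proof}

\begin{remark}
The curves $F\circ\tau$ need not be polygonal. One cannot have a single map and straight edges at the same time, which is why $g$ depends on the query in Definition~\ref{def:te} and in \cite{MRSS26}.

To see this, let $e_1,\dots,e_d$ be the standard basis, $\sigma=(0,e_1,0)$, and $\tau_{ij}=(e_i,e_j)$ for $i,j\ge2$. Then $d_F(\sigma,\tau_{ii})=\sqrt2$. For $i\ne j$, matching $e_1$ to the midpoint of $\tau_{ij}$ shows $d_F(\sigma,\tau_{ij})\le\sqrt{3/2}$. Suppose that applying one map $F\colon\R^d\to\R^t$ to the vertices, and joining the images by segments, preserves these distances up to a factor $1\pm1/20$. Then $\|F(e_i)-F(0)\|<2$, while the triangle inequality for $d_F$ gives
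\[
\|F(e_i)-F(e_j)\|\ge0.95\sqrt2-1.05\sqrt{3/2}>1/20 .
\]
Comparing volumes yields $d-1\le81^t$. So $t$ would have to grow with $d$, even for $n=1$, $m=2$ and $\ell=1$.
\end{remark}

\end{document}
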